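\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumerate}
\usepackage{hyperref}
\numberwithin{equation}{section}

{\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}[definition]{Remark}}
\newtheorem{prop}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{thm}[definition]{Theorem}

\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cJ}{\mathcal{J}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\rk}{rank}

\begin{document}

\begin{center}
{\Large\bf Isolated zeros of Poisson structures on compact complex manifolds and K3 fibrations}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}\noindent
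Extending a conjecture of Bondal on Fano manifolds, Beauville proposed that on a compact Poisson manifold the locus where the rank is at most $2k$, if non-empty, has a component of dimension greater than $2k$. In particular, a holomorphic Poisson structure which vanishes at a point should vanish along a curve. We show that for compact complex manifolds this is false for every $k$, and that the smallest dimension in which it fails is exactly $2k+3$.

The basic example is a simply connected threefold with globally generated anticanonical bundle, carrying a Poisson structure with exactly $216$ zeros. It is a Lefschetz fibration in K3 surfaces with trivial relative canonical bundle, obtained by smoothing the union of a twistor space and two pencils of quartics. The examples are not K\"ahler. The K\"ahler case of the problem, which includes Bondal's conjecture, is not decided here.
\end{abstract}

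\setcounter{tocdepth}{2}
\tableofcontents

\section*{Introduction}
\addcontentsline{toc}{section}{Introduction}

\noindent\textbf{Background and motivations.}

A holomorphic Poisson structure $\pi$ on a connected complex manifold $X$ defines a singular foliation of $X$ by symplectic leaves. The leaves of dimension at most $2k$ fill up a closed analytic subset $D_{2k}(\pi)$, called a degeneracy locus. Locally this locus may consist of a single leaf. For instance, the linear Poisson structure on $\mathfrak{sl}_2(\C)^*$ vanishes only at the origin.

On compact manifolds the degeneracy loci tend to be larger. Bondal \cite{Bo} conjectured that if $X$ is Fano and $2k<\dim X$, then $D_{2k}(\pi)$ has a component of dimension at least $2k+1$. Beauville \cite{Be} suggested that the Fano hypothesis is not needed, and proposed for compact Poisson manifolds the following statement.

\begin{quote}
(B$_k$)\quad \emph{If $2k<\dim X$ and $D_{2k}(\pi)$ is non-empty, then $D_{2k}(\pi)$ has an irreducible component of dimension at least $2k+1$.}
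\end{quote}

Bondal's conjecture was proven in dimension three by Polishchuk \cite{Po}, in dimension four by Gualtieri and Pym \cite{GP}, and in dimension five by Druel, Pereira, Pym and Touzet \cite{DPPT}. See \cite{Az} and \cite{DPPT} for partial results in higher dimension.

Outside the Fano case there are two main pieces of evidence for (B$_k$). First, (B$_0$) holds on every projective threefold, by work of Druel \cite{Dr}. Second, Bott's vanishing theorem gives the bound for the first degeneracy locus on any compact complex manifold for which a suitable power of $c_1(X)$ is non-zero in Hodge cohomology \cite{Po,Be}. For a threefold the condition is $c_1(X)^2\neq0$. This second argument needs no K\"ahler metric, which leaves open whether compactness alone forces the bound.

\vspace{2mm}
\noindent\textbf{Results.}

We settle the problem in the class of compact complex manifolds. We show:
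\begin{itemize}
\item For every $m\geq1$ there is a simply connected compact complex threefold, with globally generated anticanonical bundle, carrying a holomorphic Poisson structure with exactly $216m$ zeros. The isotropy Lie algebra at each zero is $\mathfrak{sl}_2(\C)$ (Thm.~\ref{thm:three}).
\item For every $k\geq0$ and $j\ge1$, statement (B$_k$) fails on a simply connected compact complex manifold of dimension $2k+3j$. It holds in all dimensions below $2k+3$ (Thm.~\ref{thm:all}).
\end{itemize}
Our manifolds are not K\"ahler (Prop.~\ref{prop:nonK}). So if (B$_k$) is read with a K\"ahler or projective hypothesis, as it often is, we neither prove nor disprove it. What we show is that such a hypothesis cannot be dropped, in any rank, and that Druel's theorem does not extend to compact complex threefolds.

The threefolds are Lefschetz fibrations $f\colon X\to\PP^1$ in K3 surfaces, with singular fibres and with \emph{trivial} relative canonical bundle. For such a fibration $df$ is a Poisson structure, which vanishes exactly at the critical points. Now the relative canonical bundle is pulled back from a line bundle of degree $1$ for a pencil of quartic surfaces, and of degree $-2$ for the twistor family of a K3 surface. We attach two pencils to one twistor family, so that the degrees add up to zero, and prove that the union can be smoothed together with its map to the base.

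Smoothing a normal crossing union is a classical way to produce complex manifolds. It goes back to Friedman \cite{Fr}, and was used for twistor spaces by Donaldson and Friedman \cite{DF}, for Calabi--Yau threefolds by Kawamata and Namikawa \cite{KN}, and for non-K\"ahler Calabi--Yau threefolds by Hashimoto and Sano \cite{HS}. Viewed in the moduli of K3 surfaces, our argument is the smoothing of a chain of rational curves, in the manner of Koll\'ar, Miyaoka and Mori \cite{KMM}. The obstruction calculus follows Horikawa \cite{Ho}.

\vspace{2mm}
\noindent\textbf{Organization of the paper.} In \S\ref{section:poisson} we reduce the problem to the construction of a fibration. In \S\ref{section:blocks} we introduce the two building blocks, prove a vanishing result for each, and glue them. The smoothing is carried out in \S\ref{section:smoothing}, and the main theorems are deduced in \S\ref{section:main}. In \S\ref{section:outlook} we list what remains open.

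\vspace{2mm}
\noindent\textbf{Notation.} All spaces, maps and tensors are complex analytic. For a manifold $X$ we write $T_X$, $\Omega_X$, $K_X$ for the tangent, cotangent and canonical sheaves. Given a map $X\to C$ to a curve, $\Omega_{X/C}$ is the sheaf of relative differentials, and its dual $\Theta_X$ is the sheaf of vector fields tangent to the fibres. We denote by $\Delta$ a small disc about $0\in\C$ with coordinate $s$, which we shrink freely, and we put $A_n=\C[s]/(s^{n+1})$.

\section{Degeneracy loci and K3 fibrations}\label{section:poisson}

In \S\ref{subsection:loci} we check that (B$_k$) holds in low dimension. In \S\ref{subsection:fib} we attach a Poisson structure to a fibration with trivial relative canonical bundle.

\subsection{Degeneracy loci}\label{subsection:loci}

Let $X$ be a connected complex manifold.
\begin{enumerate}[a)]
\item A \emph{Poisson structure} is a section $\pi$ of $\wedge^2T_X$ such that $\{g,h\}=\pi(dg,dh)$ satisfies the Jacobi identity.
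\item Its \emph{degeneracy loci} are the sets
$$D_{2k}(\pi)=\{x\in X:\rk\pi_x\leq 2k\}=\{x\in X:\pi_x^{k+1}=0\}.$$
\item At a zero $x$ of $\pi$ the bracket descends to $\mathfrak m_x/\mathfrak m_x^2=T_x^*X$. This is the \emph{isotropy Lie algebra} at $x$.
\end{enumerate}

\begin{lemma}\label{lem:low}
Statement {\rm(B$_k$)} holds if $\dim X\leq 2k+2$.
\end{lemma}
\begin{proof}
If $\dim X=2k+1$ then $D_{2k}(\pi)=X$. If $\dim X=2k+2$ then $\pi^{k+1}$ is a section of a line bundle, so each component of its zero set has dimension at least $2k+1$.
\end{proof}

\subsection{The Poisson structure of a fibration}\label{subsection:fib}

\begin{definition}
A \emph{Lefschetz K3 fibration} is a surjective map $f\colon X\to\PP^1$ from a connected compact complex threefold, whose critical points are non-degenerate and whose regular fibres are K3 surfaces. We say that it has \emph{degree zero} if $K_X\cong f^*K_{\PP^1}$.
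\end{definition}

We allow several critical points in the same fibre.

\begin{lemma}\label{lem:pi1}
The total space of a Lefschetz K3 fibration is simply connected.
\end{lemma}
\begin{proof}
Split $\PP^1$ into two closed discs, the first of which contains all critical values in its interior. The preimage of the first is homotopy equivalent to a K3 surface with $3$-cells attached \cite[Ch.~2]{Vo}. The preimage of the second is homotopy equivalent to a K3 surface. Both are simply connected and their intersection is connected, so van Kampen's theorem applies.
\end{proof}

\begin{prop}\label{prop:poisson}
Let $f\colon X\to\PP^1$ be a Lefschetz K3 fibration of degree zero. Then $X$ carries a Poisson structure $\pi$, tangent to the fibres, whose zeros are exactly the critical points of $f$. The isotropy Lie algebra at each zero is $\mathfrak{sl}_2(\C)$.
\end{prop}
\begin{proof}
Fix an isomorphism $f^*K_{\PP^1}\cong K_X$. If $t$ is a local coordinate on $\PP^1$, the isomorphism sends $dt$ to a volume form $\nu$. Define a bracket by
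$$\{g,h\}\,\nu=d(t\circ f)\wedge dg\wedge dh.$$
A change of $t$ multiplies both sides by the same function. So this defines a global bivector field $\pi$, which vanishes exactly where $df$ does.

Near a regular point choose coordinates with $x_3=t\circ f$. Then $\pi$ is a multiple of $\partial_{x_1}\wedge\partial_{x_2}$, so the Jacobi identity holds there, and hence everywhere by density.

Near a critical point choose coordinates with $t\circ f=\mathrm{const}+\frac12(x_1^2+x_2^2+x_3^2)$. Then $\{x_1,x_2\}=ux_3$, and cyclically, for a unit $u$. The isotropy Lie algebra is therefore $\mathfrak{so}_3(\C)\cong\mathfrak{sl}_2(\C)$.
\end{proof}

\section{The building blocks}\label{section:blocks}

Throughout, $S\subset\PP^3$ is the Fermat quartic. It is defined over $\mathbb R$, so it is isomorphic to its complex conjugate $\overline S$. In \S\ref{subsection:pencil} and \S\ref{subsection:twistor} we study two families containing $S$, and in \S\ref{subsection:glue} we glue them along it.

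\subsection{A pencil of quartics}\label{subsection:pencil}

Choose a general pencil of quartics containing $S$. It is a Lefschetz pencil \cite[Ch.~2]{Vo}. Its total space is a smooth hypersurface $Y\subset\PP^3\times\PP^1$ of bidegree $(4,1)$, and the projection $q\colon Y\to\PP^1$ is a Lefschetz K3 fibration. The number of critical points is the degree of the discriminant of quartic surfaces, namely $4\cdot3^3=108$. By adjunction,
\begin{equation}\label{eq:KY}
K_Y=\cO_Y(0,-1)=q^*\cO(-1).
\end{equation}
Every quartic surface has $h^0(\cO)=1$ and $h^1(\cO)=0$, so $q_*\cO_Y=\cO$ and $R^1q_*\cO_Y=0$.

Consider the exact sequence
\begin{equation}\label{eq:four}
0\to\Theta_Y\to T_Y\xrightarrow{\;dq\;}q^*T_{\PP^1}\to\cQ\to0.
\end{equation}
The sheaf $\cQ$ is supported at the critical points, and it has a one-dimensional stalk at each of them because they are non-degenerate. Let $\cJ$ be the image of $dq$. Composing two connecting homomorphisms we obtain
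$$\delta_Y\colon H^0(Y,\cQ)\to H^1(Y,\cJ)\to H^2(Y,\Theta_Y).$$
The next lemma will let us remove obstructions by moving the critical values.

\begin{lemma}\label{lem:pencil}
The map $\delta_Y$ is surjective.
\end{lemma}
\begin{proof}
The first connecting map is surjective, since $H^1(Y,q^*T_{\PP^1})=H^1(\PP^1,\cO(2))=0$. The second is surjective as soon as $H^2(\Theta_Y)\to H^2(T_Y)$ is zero. For this it suffices that $dq\colon H^2(T_Y)\to H^2(q^*T_{\PP^1})$ be injective. The Serre dual of the latter map is
$$H^1(q^*\Omega_{\PP^1}\otimes K_Y)\to H^1(\Omega_Y\otimes K_Y),$$
whose cokernel embeds in $H^1(\Omega_{Y/\PP^1}\otimes K_Y)$. So it is enough to prove the following.

Claim: \emph{$H^1(Y,\Omega_{Y/\PP^1}\otimes K_Y)=0$.}

The relative conormal sequence of $Y\subset\PP^3\times\PP^1$, twisted by $K_Y$, reads
$$0\to\cO_Y(-4,-2)\to\big(\Omega_{\PP^3}\boxtimes\cO(-1)\big)|_Y\to\Omega_{Y/\PP^1}\otimes K_Y\to0.$$
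On $\PP^3\times\PP^1$ its first two terms have the resolutions
\begin{gather*}
0\to\cO(-8,-3)\to\cO(-4,-2)\to\cO_Y(-4,-2)\to0,\\
0\to\Omega_{\PP^3}(-4)\boxtimes\cO(-2)\to\Omega_{\PP^3}\boxtimes\cO(-1)\to\big(\Omega_{\PP^3}\boxtimes\cO(-1)\big)|_Y\to0.
\end{gather*}
By the K\"unneth and Bott formulas, $\Omega_{\PP^3}\boxtimes\cO(-1)$ has no cohomology, and the other three bundles on $\PP^3\times\PP^1$ have cohomology only in degree $4$. Hence $H^2(\cO_Y(-4,-2))=0$ and $H^1((\Omega_{\PP^3}\boxtimes\cO(-1))|_Y)=0$. The claim follows.
\end{proof}

\subsection{The twistor family}\label{subsection:twistor}

By Yau's theorem $S$ has a hyperk\"ahler metric. Let $\omega$ be its K\"ahler form and $\sigma$ the suitably normalized holomorphic symplectic form. We use the following standard properties of its twistor space (\cite[\S3(F)]{HKLR}, \cite[Ch.~7]{Hu}).
\begin{enumerate}[a)]
\item It is a compact complex threefold $Z$ with a holomorphic submersion $\tau\colon Z\to\PP^1$, which as a smooth map is the projection $S\times\PP^1\to\PP^1$. All fibres are K3 surfaces. The fibres over $0$ and $\infty$ are $S$ and $\overline S\cong S$.
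\item The forms $\sigma_\zeta=\sigma+2\zeta\omega-\zeta^2\overline\sigma$, for $\zeta\in\PP^1$, define a nowhere vanishing holomorphic section of $\wedge^2\Omega_{Z/\PP^1}\otimes\tau^*\cO(2)$.
\item The classes of $\sigma,\omega,\overline\sigma$ span a three-dimensional subspace $W\subset H^2(S,\C)$ on which the intersection form is non-degenerate.
\end{enumerate}
From b) we get
\begin{equation}\label{eq:KZ}
K_Z\cong\tau^*\cO(-4),\qquad \Theta_Z\otimes\tau^*\cO(-2)\cong\Omega_{Z/\PP^1}.
\end{equation}

\begin{lemma}\label{lem:twistor}
We have $H^2(Z,\Theta_Z\otimes\tau^*\cO(-2))=0$.
\end{lemma}
\begin{proof}
The Hodge filtration on the trivial bundle $H^2(S,\C)\otimes\cO_{\PP^1}$ is given by the line subbundle $F^2=\ell\subset W\otimes\cO$ spanned by $[\sigma_\zeta]$, and by $F^1=\ell^\perp$. Therefore
$$R^1\tau_*\Omega_{Z/\PP^1}\cong\ell^\perp/\ell\cong\frac{\ell^\perp\cap(W\otimes\cO)}{\ell}\oplus(W^\perp\otimes\cO).$$
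The first summand is a line bundle on $\PP^1$ with a non-degenerate $\cO$-valued quadratic form, so it is trivial. Thus $R^1\tau_*\Omega_{Z/\PP^1}\cong\cO^{20}$. Moreover $R^2\tau_*\Omega_{Z/\PP^1}=0$, because $h^{1,2}=0$ for a K3 surface. By \eqref{eq:KZ} and the Leray spectral sequence, the group in the statement is $H^1(\PP^1,\cO^{20})=0$.
\end{proof}

\subsection{The glued family}\label{subsection:glue}

Let $\cC$ be the blow-up of $\PP^1\times\Delta$ at the points $(0,0)$ and $(\infty,0)$. The central fibre of $\cC\to\Delta$ is a reduced chain of three rational curves
$$C_0=C_1\cup C\cup C_2,$$
where $C_1,C_2$ are the exceptional curves. Near each of the two nodes there are coordinates $(x,y)$ on $\cC$ with $s=xy$.

We place the twistor family $Z$ over $C$. Over each $C_i$ we place a copy $Y_i$ of $Y$, in such a way that $S$ lies over the node. Identifying the two fibres over each node we obtain a compact complex space and a map
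$$f_0\colon X_0=Y_1\cup_{S_1}Z\cup_{S_2}Y_2\longrightarrow C_0,\qquad S_1\cong S_2\cong S.$$
Both $q$ and $\tau$ are submersions along $S_i$. Hence near a point of $S_i$ the map $f_0$ is the projection $U\times\{xy=0\}\to\{xy=0\}$, with $U\subset\C^2$ open. So $f_0$ is flat and proper. It is a smooth morphism outside the set $\Sigma$ formed by the $216$ critical points of the two pencils.

For integers $a_1,a,a_2$, let $\cO(a_1,a,a_2)$ be the line bundle on $C_0$ with these degrees on $C_1,C,C_2$.

\begin{lemma}\label{lem:lb}
Let $M$ be a line bundle on $X_0$ whose restrictions to $Y_1,Z,Y_2$ are the pull-backs of $\cO(a_1),\cO(a),\cO(a_2)$.
\begin{enumerate}[a)]
\item We have $M\cong f_0^*\cO(a_1,a,a_2)$, and all sections of $M$ are pulled back from $C_0$.
\item If $a_1,a,a_2\geq0$, then $M$ is globally generated, $h^0(M)=a_1+a+a_2+1$ and $h^1(M)=0$.
\end{enumerate}
\end{lemma}
\begin{proof}
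The bundle $M\otimes f_0^*\cO(a_1,a,a_2)^{-1}$ is trivial on each component. Since $S_i$ is compact and connected, the trivializations on $Y_i$ and on $Z$ differ by a constant along $S_i$. After rescaling they glue.

All fibres of $f_0$ have $h^0(\cO)=1$ and $h^1(\cO)=0$. Hence $H^j(X_0,M)=H^j(C_0,\cO(a_1,a,a_2))$ for $j=0,1$. Part b) now follows from the exact sequence
\[0\to\cO_{C_1}(a_1-1)\oplus\cO_{C_2}(a_2-1)\to\cO(a_1,a,a_2)\to\cO_C(a)\to0.\qedhere\]
\end{proof}

\begin{lemma}\label{lem:inj}
The restriction map $H^2(X_0,\Theta_{X_0})\to H^2(Y_1,\Theta_{Y_1})\oplus H^2(Y_2,\Theta_{Y_2})$ is injective.
\end{lemma}
\begin{proof}
Since $f_0$ is smooth near $Z$, the sheaf $\Theta_{X_0}$ is locally free there. So there is an exact sequence
$$0\to\Theta_Z(-S_1-S_2)\to\Theta_{X_0}\to\Theta_{Y_1}\oplus\Theta_{Y_2}\to0.$$
As $\cO_Z(-S_1-S_2)\cong\tau^*\cO(-2)$, we conclude by Lemma \ref{lem:twistor}.
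\end{proof}

\section{Smoothing of the glued family}\label{section:smoothing}

In this section we deform $f_0$ to a Lefschetz K3 fibration of degree zero. In \S\ref{subsection:formal} we extend $f_0$ over all infinitesimal neighborhoods of $C_0$ in $\cC$. In \S\ref{subsection:conv} we deduce a convergent smoothing of the space $X_0$. In \S\ref{subsection:recover} we recover the fibration from the anticanonical system.

\subsection{The formal smoothing}\label{subsection:formal}

Let $\cC_n\subset\cC$ be the subspace defined by $s^{n+1}=0$.

\begin{prop}\label{prop:formal}
There are flat maps $\cX_n\to\cC_n$, for $n\geq0$, such that $\cX_0\to\cC_0$ is $f_0$ and $\cX_{n+1}$ restricts to $\cX_n$ over $\cC_n$.
\end{prop}
\begin{proof}
Fix a finite Stein open cover $\{U_\alpha\}$ of $X_0$ with the following properties. Each $p\in\Sigma$ lies in exactly one member $U_p$. The sets $U_p$ are pairwise disjoint small balls which do not meet $Z$. Each of the other members is a product on which $f_0$ is a projection. Near $f_0(p)$ choose coordinates $(t,s)$ on $\cC$.

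Assume that $\cX_n\to\cC_n$ has been constructed. By a \emph{lift} over an open set $U\subset X_0$ we mean a flat extension of $\cX_n|_U$ to a space over $\cC_{n+1}$.

\emph{Lifts exist over each $U_\alpha$.} If $U_\alpha\cap\Sigma=\emptyset$, we extend the fibre coordinates to $\cX_n|_{U_\alpha}$, which is possible since $U_\alpha$ is Stein. By flatness this identifies $\cX_n|_{U_\alpha}$ with a product over an open subset of $\cC_n$, and the product extends.

Over $U_p$, the space $\cX_n$ is an infinitesimal deformation of a ball. So it is $U_p\times\Spec A_n$, and the map to $\cC_n$ is given by a function $t=F_p\in\cO(U_p)\otimes A_n$. Any extension $\widetilde F_p\in\cO(U_p)\otimes A_{n+1}$ of $F_p$ defines a lift. Indeed the resulting map is flat, because its source and target are flat over $A_{n+1}$ and $f_0$ is flat.

\emph{The obstruction to gluing.} Away from $\Sigma$, lifts are smooth over $\cC_{n+1}$. Hence any two are locally isomorphic, and the automorphisms of a lift are the maps $\mathrm{id}+s^{n+1}\theta$ with $\theta$ a section of $\Theta_{X_0}$. For $\alpha\neq\beta$ the intersection $U_{\alpha\beta}$ is Stein and misses $\Sigma$. So we can choose isomorphisms $\varphi_{\alpha\beta}$ between our lifts over $U_{\alpha\beta}$, with $\varphi_{\beta\alpha}=\varphi_{\alpha\beta}^{-1}$. The compositions $\varphi_{\alpha\beta}\varphi_{\beta\gamma}\varphi_{\gamma\alpha}$ define a class
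$$o\in H^2(X_0,\Theta_{X_0}).$$
If $o=0$, we can correct the $\varphi_{\alpha\beta}$ so that they satisfy the cocycle condition, and the lifts glue to the required $\cX_{n+1}$.

\emph{Moving the critical values.} Let $c=(c_p)\in\C^\Sigma$, and replace each $\widetilde F_p$ by $\widetilde F_p+s^{n+1}c_p$. For $\beta\neq p$ the set $U_{p\beta}$ is Stein and contains no critical point, so it carries a vector field $\xi_{p\beta}$ with $\xi_{p\beta}(t\circ f_0)=c_p$. The automorphism $\mathrm{id}+s^{n+1}\xi_{p\beta}$ of $\cO_{U_{p\beta}}\otimes A_{n+1}$ sends $\widetilde F_p$ to $\widetilde F_p+s^{n+1}c_p$. It is therefore an isomorphism between the old and the new lift over $U_{p\beta}$.

Composing $\varphi_{p\beta}$ with it, we see that $o$ changes by $\pm\delta(c)$, with a sign depending only on conventions. Here $\delta(c)$ is the class of the alternating cocycle which equals $\xi_{p\beta}-\xi_{p\gamma}$ on $U_{p\beta\gamma}$ and vanishes on the triple intersections involving no $U_p$.

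Now restrict this cocycle to $Y_i$. Up to sign it is the \v Cech description of $\delta_{Y_i}$, applied to the section $(c_p\partial_t)_{p\in\Sigma\cap Y_i}$ of the sheaf $\cQ$ in \eqref{eq:four}. By Lemma \ref{lem:pencil} the composition
$$\C^\Sigma\xrightarrow{\;\delta\;}H^2(X_0,\Theta_{X_0})\longrightarrow H^2(Y_1,\Theta_{Y_1})\oplus H^2(Y_2,\Theta_{Y_2})$$
is surjective. The second arrow is injective by Lemma \ref{lem:inj}, so $\delta$ is surjective. Hence a suitable choice of $c$ makes the obstruction vanish.
\end{proof}

\subsection{The convergent smoothing}\label{subsection:conv}

We use two classical theorems.
\begin{enumerate}[a)]
\item (Grauert \cite{Gr}, Douady \cite{Do}.) Every compact complex space has a versal deformation over a germ of complex space $(B,0)$. That is, every deformation over a germ is induced by a map to $B$, and an inducing map given on a closed subgerm can be extended to one on the whole germ.
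\item (Artin \cite{Ar}.) A formal solution without constant term of a system of convergent analytic equations agrees, to any prescribed order, with a convergent solution.
\end{enumerate}

\begin{prop}\label{prop:conv}
There is a complex manifold $\cX$ of dimension $4$ with a proper map $s\colon\cX\to\Delta$ whose central fibre is $X_0$. This map is a submersion outside $S_1\cup S_2$. Near each point of $S_i$ there are coordinates $(x,y,u_1,u_2)$ on $\cX$ with
\begin{equation}\label{eq:local}
s=xy,\qquad Z=\{x=0\},\qquad Y_i=\{y=0\}.
\end{equation}
\end{prop}
\begin{proof}
The spaces $\cX_n$ of Prop.~\ref{prop:formal} are flat over $A_n$, so they form a formal deformation of $X_0$. By a) it is induced by a formal arc in $B$. By b) there is a convergent arc which agrees with it modulo $s^2$. Pulling back the versal family we obtain a flat proper map $\cX\to\Delta$ whose restriction over $\Spec A_1$ is isomorphic to $\cX_1$.

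At the smooth points of $X_0$ this map is a submersion, by flatness. Let $z\in S_i$. Since $\cX_1$ is defined in $\cX$ by $s^2=0$, the two spaces have the same Zariski tangent space at $z$. Near $z$ the space $\cX_1$ is smooth of relative dimension $2$ over $\cC_1\subset\cC$, so this tangent space has dimension at most $4$. As $\dim\cX=4$, the space $\cX$ is smooth at $z$. The divisor $\{s=0\}=X_0$ is locally isomorphic to $U\times\{xy=0\}$, which gives the coordinates \eqref{eq:local}. The statement follows by properness, after shrinking $\Delta$.
\end{proof}

For $s\neq0$ the fibre $X_s$ is a compact complex threefold. It is connected, because $h^0(\cO_{X_s})\leq h^0(\cO_{X_0})=1$.

\subsection{The fibration on the smoothing}\label{subsection:recover}

The components $Y_1,Z,Y_2$ are divisors on $\cX$ whose sum is principal. So the normal bundle of $Y_i$ is $\cO_{Y_i}(-S_i)$, and that of $Z$ is $\cO_Z(-S_1-S_2)$. Consider the line bundles
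$$L=K_\cX^{-1},\qquad M=L^{2}(-Y_1-Y_2).$$
By adjunction, \eqref{eq:KY} and \eqref{eq:KZ}, we have
$$K_\cX|_{Y_i}=K_{Y_i}(S_i)\cong\cO_{Y_i},\qquad K_\cX|_Z=K_Z(S_1+S_2)\cong\tau^*\cO(-2).$$
Lemma \ref{lem:lb} then gives
\begin{equation}\label{eq:LM}
L|_{X_0}\cong f_0^*\cO(0,2,0),\qquad M|_{X_0}\cong f_0^*\cO(1,2,1).
\end{equation}
For $s\neq0$ we have $L|_{X_s}\cong K_{X_s}^{-1}$ and $M|_{X_s}\cong K_{X_s}^{-2}$.

By Lemma \ref{lem:lb} the two bundles in \eqref{eq:LM} are globally generated, have $3$ and $5$ independent sections respectively, and have no first cohomology. By cohomology and base change, their sections extend to $\cX$. We extend a basis in each case. After shrinking $\Delta$, the extensions generate $L$ and $M$, and they are linearly independent on every fibre. By semicontinuity,
\begin{equation}\label{eq:five}
h^0(X_s,K_{X_s}^{-2})\leq5\qquad(s\neq0).
\end{equation}

Let $\psi\colon\cX\to\PP^4$ be the map given by the five sections of $M$, and let $\psi_s=\psi|_{X_s}$. Then $\psi_0$ is $f_0$ followed by the embedding of $C_0$ defined by $\cO(1,2,1)$. This embedding sends $C$ to a conic, and it sends $C_1,C_2$ to disjoint lines, each meeting the plane of the conic only at the corresponding node. We identify $C_0$ with its image.

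\begin{lemma}\label{lem:conic}
For small $s\neq0$ there is a surjective map $f_s\colon X_s\to\PP^1$ with $K_{X_s}\cong f_s^*K_{\PP^1}$, such that $\psi_s$ is $f_s$ followed by an embedding $\PP^1\hookrightarrow\PP^4$.
\end{lemma}
\begin{proof}
The three sections of $L$ define a map $X_s\to\PP^2$ whose image is irreducible and not contained in a line. By \eqref{eq:five}, their six quadratic monomials are linearly dependent. So the image is a smooth conic. Identifying the conic with $\PP^1$ we obtain $f_s$, and $K_{X_s}^{-1}\cong f_s^*\cO(2)$.

The subspace $f_s^*H^0(\PP^1,\cO(4))$ of $H^0(K_{X_s}^{-2})$ has dimension $5$, so by \eqref{eq:five} it is the whole space. Hence $\psi_s$ is $f_s$ followed by the embedding of $\PP^1$ as a rational normal quartic.
\end{proof}

\begin{thm}\label{thm:fibration}
For small $s\neq0$, the map $f_s\colon X_s\to\PP^1$ is a Lefschetz K3 fibration of degree zero with exactly $216$ critical points.
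\end{thm}
\begin{proof}
By Lemma \ref{lem:conic}, the maps $f_s$ and $\psi_s$ have the same critical points. Since $\cX\to\Delta$ is proper, it suffices to find these points in a neighborhood in $\cX$ of each $z\in X_0$. By an affine function on $\PP^4$ we mean a quotient of two linear forms. There are three cases.

\begin{enumerate}[a)]
\item Let $z\notin\Sigma\cup S_1\cup S_2$. Then $d\psi_0\neq0$ at $z$, so $\psi_s$ has no critical point near $z$.

\item Let $z\in S_i$. Choose an affine function $t$, regular at the node $\psi(z)$, which vanishes on the plane of $C$ and is a local coordinate on the line $C_i$. The function $t\circ\psi$ vanishes on $Z$, and its restriction to $Y_i$ vanishes to order exactly one along $S_i$. So in the coordinates \eqref{eq:local} we have $t\circ\psi=xg$ with $g(z)\neq0$. The vector field $\xi=x\partial_x-y\partial_y$ is tangent to all the fibres $X_s$, and
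$$\xi(t\circ\psi)=x\,(g+\xi g).$$
Since $\xi$ vanishes at $z$, the second factor is non-zero near $z$. The first factor is non-zero on $X_s$ when $s\neq0$. So for $s\neq 0$ the map $\psi_s$ has no critical point near $z$.

\item Let $z\in\Sigma$. Choose an affine function $t$ which is a local coordinate on $C_0$ at $\psi(z)$. Then $t\circ\psi_0$ has a non-degenerate critical point at $z$. By the implicit function theorem, $t\circ\psi_s$ has exactly one critical point $z_s$ near $z$, and it is non-degenerate.

By Lemma \ref{lem:conic} we have $t\circ\psi_s=h\circ f_s$ for a non-constant rational function $h$ on $\PP^1$. In particular $f_s$ has no critical point near $z$ other than $z_s$. If $dh$ vanished at $f_s(z_s)$, then $t\circ\psi_s$ would be critical along the whole fibre of $f_s$ through $z_s$, which has dimension two. This is impossible, so $h$ is a local coordinate at $f_s(z_s)$. Hence $z_s$ is a non-degenerate critical point of $f_s$.
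\end{enumerate}

Thus $f_s$ has exactly $|\Sigma|=216$ critical points, all non-degenerate.

It remains to identify the regular fibres. Take a point $c\in C$ which is not a node, let $S_c=f_0^{-1}(c)$, and let $t$ be an affine function which is a local coordinate on $C$ at $c$. The map $(t\circ\psi,s)$ is a submersion along $S_c$, and $S_c$ is a compact connected component of one of its fibres. So on a neighborhood $V$ of $S_c$ in $\cX$ this map is a proper submersion onto a bidisc, with fibres diffeomorphic to $S_c$.

Let $z\in X_s$ be close to $S_c$, and let $F\subset V$ be the fibre of this submersion through $z$. Write $t\circ\psi_s=h\circ f_s$ as above. Then $f_s$ takes finitely many values on the connected set $F$, so it is constant on $F$. Conversely, $(\psi,s)$ is proper and $\psi_0^{-1}(c)=S_c$, so the fibre of $f_s$ through $z$ lies in $V$, and hence in $F$. Therefore $F$ is a regular fibre of $f_s$.

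By Ehresmann's theorem, all regular fibres of $f_s$ are diffeomorphic to $F$, so they are connected and simply connected. Their canonical bundle is trivial by adjunction. Hence they are K3 surfaces.
\end{proof}

\section{Failure of the dimension bound}\label{section:main}

We deduce the results announced in the introduction (\S\ref{subsection:thms}), and we show that the examples are not K\"ahler (\S\ref{subsection:nonK}).

\subsection{The counterexamples}\label{subsection:thms}

\begin{thm}\label{thm:three}
For every $m\geq1$ there is a simply connected compact complex threefold $X$, with $K_X^{-1}$ globally generated, which carries a holomorphic Poisson structure with exactly $216m$ zeros. The isotropy Lie algebra at each zero is $\mathfrak{sl}_2(\C)$.
\end{thm}
\begin{proof}
Let $f_s\colon X_s\to\PP^1$ be as in Thm.~\ref{thm:fibration}. Choose a map $u\colon\PP^1\to\PP^1$ of degree $m$ whose branch values are regular values of $f_s$, and put
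$$X=\{(z,w)\in X_s\times\PP^1: f_s(z)=u(w)\},\qquad f(z,w)=w.$$
Then $X$ is smooth, and $f$ is a Lefschetz K3 fibration with $216m$ critical points.

The normal bundle of $X$ in $X_s\times\PP^1$ is the pull-back of $f_s^*T_{\PP^1}\cong K_{X_s}^{-1}$. By adjunction $K_X\cong f^*K_{\PP^1}$. So $f$ has degree zero, and $K_X^{-1}\cong f^*\cO(2)$ is globally generated. We conclude by Lemma \ref{lem:pi1} and Prop.~\ref{prop:poisson}.
\end{proof}

\begin{thm}\label{thm:all}
Let $k\geq0$ and $j\geq1$. There is a simply connected compact complex Poisson manifold of dimension $2k+3j$, with globally generated anticanonical bundle, whose degeneracy locus $D_{2k}$ is non-empty and of pure dimension $2k$.

In particular, $2k+3$ is the smallest dimension of a compact complex manifold on which {\rm(B$_k$)} fails.
\end{thm}
\begin{proof}
Let $(X,\pi)$ be as in Thm.~\ref{thm:three}, and give $S$ the Poisson structure inverse to its symplectic form. Consider the product Poisson structure on $X^j\times S^k$. Its rank at a point is $2k$ plus twice the number of $X$-coordinates at which $\pi\neq0$. So $D_{2k}=D_0(\pi)^j\times S^k$, which is a non-empty finite union of copies of $S^k$. The last statement follows from the case $j=1$ and Lemma \ref{lem:low}.
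\end{proof}

\begin{remark}
In Thm.~\ref{thm:three} the section $\pi$ of the rank three bundle $\wedge^2T_X$ is transverse to the zero section, by the local form in the proof of Prop.~\ref{prop:poisson}. So every small deformation of the pair $(X,\pi)$ again has exactly $216m$ zeros. The topological Euler characteristic of $X$ is $48-216m$, so different values of $m$ give non-homeomorphic threefolds.
\end{remark}

\subsection{The examples are not K\"ahler}\label{subsection:nonK}

\begin{prop}\label{prop:nonK}
Let $f\colon X\to\PP^1$ be a Lefschetz K3 fibration of degree zero with at least one critical point. Then $X$ is not K\"ahler.
\end{prop}
\begin{proof}
The relative canonical bundle is trivial, so $R^2f_*\cO_X\cong\cO_{\PP^1}$ by relative duality. Since the base is a curve, the map $H^2(X,\cO_X)\to H^0(\PP^1,R^2f_*\cO_X)$ is surjective. Hence some class in $H^2(X,\cO_X)$ has non-zero restriction to a regular fibre $F$.

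If $X$ were K\"ahler, this class would be represented by the conjugate of a holomorphic $2$-form $\eta$, and $\eta|_F\neq0$. Let $\pi$ be the Poisson structure of Prop.~\ref{prop:poisson}. The holomorphic function $\langle\pi,\eta\rangle$ would then be non-zero on $F$ and zero at the critical points. This is impossible on a compact connected manifold.
\end{proof}

The manifolds of Thm.~\ref{thm:all} contain such a threefold as a submanifold, so they are not K\"ahler either.

\section{Outlook: the K\"ahler case and the remaining dimensions}\label{section:outlook}

Two questions are left open by this paper.
\begin{itemize}
\item Does (B$_k$) hold on compact K\"ahler manifolds? Our construction cannot produce a K\"ahler counterexample, by Prop.~\ref{prop:nonK}. The proof of that proposition uses only the Hodge decomposition in degree two. So the same question is also of interest for Moishezon manifolds and for manifolds satisfying the $\partial\overline\partial$-lemma.
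\item Does (B$_k$) fail on compact complex manifolds in \emph{every} dimension greater than $2k+3$? By taking products, a positive answer would follow from a compact Poisson fourfold and a compact Poisson fivefold whose zero sets are finite and non-empty.
\end{itemize}

\end{document}
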